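# Essential surfaces, alternating knots and the degree of the colored Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howie characterized alternating knots by an equation relating the slopes and Euler characteristics of two spanning surfaces. We prove that the same equation, with Euler characteristics taken per sheet, characterizes alternating knots for *arbitrary* essential surfaces. It is the equality case of an inequality that holds for every nontrivial knot. Consequently the Strong Slope Conjecture alone implies that the degrees of the colored Jones polynomials detect alternating knots.

## 1. Introduction

### 1.1. The Strong Slope Conjecture

Let $K\subset S^3$ be a knot with exterior $M$. Our essential surfaces have no closed components and have finite boundary slope $s(S)$. They may be disconnected or one-sided. The *number of sheets* $m(S)$ is the minimal number of points in which $\partial S$ meets a meridian, and we put $x(S)=\chi(S)/m(S)$.

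Normalize the colored Jones polynomial $J_K(n)$ as in [KT]. By [Ga], its extreme degrees are, for large $n$,
$$d_+=a(n)n^2+b(n)n+d(n),\qquad d_-=a^*(n)n^2+b^*(n)n+d^*(n),$$
with periodic coefficients. The Strong Slope Conjecture of Kalfagianni and Tran [KT] asks that each $4a(n)$ be the slope of an essential surface $S$ for which $x(S)$ is a value of $2b$. Applied to the mirror image, it asks the same of $4a^*$ and $-2b^*$.

### 1.2. Alternating knots

An alternating knot with crossing number $c$ satisfies
$$d_+-d_-=\tfrac c2(n^2-n)+n-1. \tag{1.1}$$
Greene [Gr] and Howie [Ho] characterized alternating knots by spanning surfaces. Kalfagianni [K1, K2] proposed that the degrees of $J_K(n)$ characterize them too. She derived this from the Strong Slope Conjecture together with a second unproved hypothesis, that the surfaces can be chosen with a number of sheets dividing the period of the degree [K2, Theorem 4.4]. That hypothesis makes the surfaces spanning, so that Howie's theorem applies. Our main result needs no assumption on the sheets.

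**Theorem 1.1.** *Let $S_+,S_-$ be essential surfaces in the exterior of a nontrivial knot $K$. Then*
$$H(S_+,S_-):=\tfrac12\big(s(S_+)-s(S_-)\big)+x(S_+)+x(S_-)\le 2.$$
*If equality holds, then $K$ is alternating.*

The checkerboard surfaces of a reduced alternating diagram give equality. So a nontrivial knot is alternating if and only if some pair of essential surfaces has $H=2$. Howie's theorem is the case $m(S_\pm)=1$. Ichihara and Mizushima [IM] proved the inequality for Montesinos knots and suggested that it holds more widely. Most of our work concerns the case of equality.

**Theorem 1.2.** *Let $K$ be nontrivial. Suppose that for some $n$ there are essential surfaces with*
$$s(S_+)=4a(n),\quad x(S_+)\ge 2b(n),\qquad s(S_-)=4a^*(n),\quad x(S_-)\ge-2b^*(n).$$
*Then $(a-a^*)(n)+(b-b^*)(n)\le1$, with equality if and only if $K$ is alternating.*

**Corollary 1.3.** *Suppose $K$ and its mirror image satisfy the Strong Slope Conjecture. If $d_+$ and $d_-$ agree, for large $n$, with those of an alternating knot $K_0$, then $K$ is alternating and has the same crossing number as $K_0$.*

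Theorem 1.1 is unconditional. We do not prove the hypothesis of Theorem 1.2 for all knots, so detection by the colored Jones polynomial remains conditional on that one statement.

### 1.3. Organization

Section 2 proves the inequality, by orienting the arcs of $S_+\cap S_-$ with real Fox colorings. The way we refine one coloring by the next follows the Burns–Hale argument for locally indicable groups [BuH]. Section 3 studies the square complex dual to the surfaces when $H=2$. It is related to the cubings of Aitchison and Rubinstein [AR] and to Guirardel's core [Gu]. In Section 4 we find a crossing that can be smoothed, among the arcs of least weight. Section 5 completes the proof by induction, and Section 6 treats the colored Jones polynomial.

## 2. Square complexes and the inequality

### 2.1. Patterns

**Definition 2.1.** A *pattern* consists of the following data.

- A finite union $T$ of oriented tori $\mathbb R^2/\Lambda$, tiled by squares of side $1/m$. The vector $(1,1)$, called the *meridian*, is primitive in each $\Lambda$.
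- A pairing of the squares, each pair being identified by a reflection in a horizontal or vertical axis. The quotient $X$ must be connected. Its squares are called *cells*.
- A homomorphism $\pi_1X\to\{\pm1\}$ sending meridians to $-1$.

All chains and (co)homology have real coefficients twisted by this homomorphism. The *degree* of an edge of $X$ is the number of edges of $T$ over it.

The *link* $L_x$ of a vertex $x$ is a 4-valent graph on a closed oriented surface. Its vertices, called *cusps*, are the vertices of $T$ over $x$. Its edges are the corners of cells at $x$, and its faces are the ends of edges of $X$ at $x$.

If all links are spheres, the mapping cylinder $M(X)$ of $T\to X$ is a 3-manifold with boundary $T$. The horizontal and vertical midlines of the cells then give two surfaces, meeting in one arc for each cell. The arcs cut the surfaces into disks, one for each edge of $X$. If $X$ has $N$ cells and $E$ edges, put
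$$H(X)=N/m^2+(E-2N)/m .$$
This is area plus the two Euler characteristics per sheet. It is unchanged by subdivision, which we use freely.

Now let $K$ be prime. Call $(S_+,S_-)$ a *good pair* if:

- both surfaces are two-sided with $m$ sheets, and $s(S_+)>s(S_-)$;
- their boundaries meet minimally;
- no circle of intersection bounds a disk in either surface;
- no arc of intersection is homotopic into $\partial M$.

Two essential surfaces of distinct slopes become a good pair after doubling, taking parallel copies and an isotopy. This does not change $H$. The last condition follows from the parity rule [CGLS], since an arc cannot be boundary parallel in both surfaces.

Tile $\partial M$ dually to $\partial S_+\cup\partial S_-$ and pair the squares at the two ends of each arc. This gives a pattern, with the homomorphism given by linking number mod 2, and $N/m^2=\frac12(s(S_+)-s(S_-))$. The pieces into which the arcs cut $S_\pm$ are called *faces*. The edges of $T$ correspond to the *corners* of the faces.

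### 2.2. Orientations

A 2-chain on $X$ assigns weights to the oriented arcs. It is *closed* at a face if the weights sum to zero around that face. A chain with coefficients $\pm1$ is an *orientation*. A corner is *coherent* if its two arcs run in the same direction around the face, and a face is *cyclic* if all its corners are coherent. The coherent corners form a mod 2 cycle on $T$, which meets each meridian an odd number of times.

A *staircase* is a closed edge path in $T$, going only right and up, that represents the meridian. Take a corner of a cell and the two vertices of $T$ at the corresponding corners of its two squares. A *root* is a pair of staircases, one through each of these vertices. The two staircases are called *cuts*.

Let $k(f)$ be the number of times the cuts cover corners of a face $f$. An orientation is *good* if no uncut disk face is cyclic. A face is *inside* a set $Z$ of cells if it is an uncut disk and all its cells lie in $Z$.

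We use the following condition.

**(P)** $M$ is irreducible, $\partial M$ is one incompressible torus, the centralizer of a meridian is peripheral, and the meridians at the two ends of an arc do not commute.

It holds for good pairs. Indeed, the centralizer of a meridian of a prime knot is peripheral [Si], and a peripheral subgroup is its own normalizer.

**Lemma 2.2.** *Assume (P) and fix a root. Every nonempty set $Z$ of cells supports a nonzero chain that is closed at all faces inside $Z$.*

*Proof.* Let $M_0$ be a regular neighborhood of the union of $\partial M$, the arcs of $Z$ and the faces inside $Z$. Since $\partial M$ is acyclic, the chains in question form $H^1(M_0,\partial M)=H^1(M_0)$.

Suppose this group is zero. By duality $H^1(\partial M_0)=0$, so $\partial M_0$ consists of spheres and tori. Pushed to the inner side of the collar, both cuts lie on the boundary of a single component $P$ of $M-M_0$. Let $Y$ be the component of $\partial P$ containing the first cut. It is a torus containing a meridian, so its fundamental group maps into a peripheral subgroup.

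If $Y$ is incompressible, it is boundary parallel, and the arcs of $Z$ lie in a collar. If $Y$ is compressible, it bounds a solid torus, since it does not lie in a ball. That solid torus is $P$, and the two meridians of the root commute. Both cases contradict (P). ∎

Start with any chain $w_1$ closed at all uncut disk faces. Choose $w_2$ on its zero set by Lemma 2.2, then $w_3$ on the remaining zero set, and so on. We call $w_1,w_2,\dots$ a *descending sequence*. Orienting each arc by its first nonzero weight gives a good orientation.

### 2.3. The inequality

Given an orientation, let $C$ be the mod 2 sum of the coherent corners and the two cuts. Let $u(f)$ be the number of corners of $f$ that are not in $C$. Then $u(f)\equiv k(f)\pmod 2$.

**Proposition 2.3.** *A good pair, or a pattern with spherical links, that has a good orientation satisfies $H\le2$. If $H=2$, then every cut face is a disk, $u+k=2$ on every disk face, and on each torus $C$ is one closed path going only right and down.*

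*Proof.* We have $u(f)+k(f)\ge2\chi(f)$, strictly if $f$ is cut and is not a disk. Also $\sum k(f)=4m$ and $\sum\chi(f)=\chi(S_+)+\chi(S_-)+2N$. Hence
$$|C|=4N-\sum u(f)\le 4m-2\chi(S_+)-2\chi(S_-).$$
Every generic line of direction $(1,1)$ meets $C$, so $|C|\ge 2N/m$, with equality only if each such line meets $C$ once. Combining the two estimates gives the result. ∎

Assume equality. Call a cusp a *pole* if $C$ misses it. Let $p(x)$ be the number of poles over $x$, and let $c(x)$ be the number of times the cuts pass through $x$. Count the corners in $C$ first by cusps and then by faces of $L_x$. This gives the Euler characteristic of the link surface:
$$\chi(L_x)=p(x)+c(x). \tag{2.1}$$

**Lemma 2.4.** *Let $X$ have spherical links and $H(X)=2$. Suppose a simple closed curve crosses $L_x$ in exactly two edges. Then there is no good orientation for a root at any other edge of $L_x$.*

*Proof.* Suppose there is one. Let $D$ be the side of the curve that does not contain the two cusps of the root. By (2.1), no cusp in $D$ is a pole or lies on a cut. So, with the edges of $L_x$ oriented as their arcs, $D$ contains no source, sink or cyclic face.

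It contains no directed cycle either. One enclosing the fewest faces would enclose an edge, and extending that edge forwards and backwards would produce a smaller one. Thus some cusp of $D$ has no incoming edge from $D$, and some cusp has no outgoing edge to $D$. It follows that one crossed edge is the only incoming edge at its cusp in $D$, and the other is the only outgoing edge at its cusp in $D$.

So $C$ turns around both of the corresponding corners of squares. As $C$ goes right and down, these are NE or SW corners. But each cusp has two such corners, and each edge of $L_x$ has such a corner at exactly one end. Therefore exactly one of the two crossed edges has one at its end in $D$, a contradiction. ∎

Call a pattern *extremal* if $H=2$, its links are spheres, no face of a link is a monogon, and no two faces of a link share two edges. The last two conditions say that $X$ is nonpositively curved.

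**Proposition 2.5.** *A good pair has $H\le 2$. If $H=2$, its pattern is extremal and $M=M(X)$.*

*Proof.* Lemma 2.2 and Proposition 2.3 give the inequality. Suppose $H=2$. A cut can be run through any corner, so all faces are disks. A root can be placed at any vertex, so all links are spheres by (2.1). By irreducibility, the complementary regions of $S_+\cup S_-$ are balls. A monogon would be a boundary parallel arc. Finally, Lemma 2.4 rules out two faces sharing two edges. ∎

## 3. Extremal patterns

Everything below is symmetric under exchanging horizontal and vertical.

### 3.1. Planes and bands

Let $X$ be extremal. Its universal cover is CAT(0) and embeds in a product of two trees [Wi]. Each component of the preimage of $T$ maps onto a product of two lines, which we call a *plane*. The meridian $\mu_A$ of a plane $A$ translates both lines by 1, so $A$ is the only flat on which $\mu_A$ acts by translation. Each cell lies in exactly two planes, and their meridians point along different diagonals. In particular, $\mu_A$ determines $A$.

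Two planes meet in a product of intervals. Hence a maximal union of cells joined across edges of degree 2 is a rectangle, possibly closed up to an annulus or a Möbius band. We call it a *band*. If both sides of a band exceed 1, it overlaps its meridional translate and fills the plane. In that case $X$ is a flat torus of area 2 and $T$ has two components. We call this the *Hopf pattern*.

If $T$ is connected, these facts give (P) for $M(X)$. Irreducibility follows from asphericity and the Poincaré conjecture.

### 3.2. Twisting

An *L-meridian* is a staircase made of one vertical and one horizontal path of length 1. Its *corner* is the top of the vertical path. A rectangle in $T$ with a side of length 1 fills a possibly pinched annulus between two L-meridians.

A vertical unit segment $\sigma$ in a band has two lifts to $T$, and so two L-meridians. Their horizontal parts form a closed path of length 2, the *loop* of $\sigma$. All vertical segments of a rectangle of height 1 have the same loop, which contains the top and the bottom of the rectangle.

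A unit square $Q$ in a band has its opposite corners identified. Its top and bottom form a loop $\gamma$, and its vertical sides form a loop $\gamma'$. To *narrow* $Q$, delete its interior and identify the two vertical sides, as paths with common endpoints, to a *seam*. On $T$ this deletes two annuli and reglues crosswise. Narrowing and its horizontal counterpart are the two *smoothings* of $Q$. The inverse operation is *insertion* along the seam. These operations preserve $H$ and the twisted coefficients.

Narrowing changes the links as follows.

- At an interior vertex of the top or bottom, $Q$ contributes a bigon, which is contracted to a point.
- The links at corresponding interior vertices of the vertical sides are joined by a connected sum along the bigons of $Q$.
- At a corner vertex, $Q$ contributes two edges. They meet at a cusp around which the faces are the left, top, right and bottom sides of $Q$. This cusp is split so that the left and right faces merge, and the two edges are contracted.

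Call $Q$ *obstructed* if, at one of its corner vertices, a face other than the top and bottom faces is adjacent to both the left and right faces. The list above gives the following lemma.

**Lemma 3.1.** *Let $X$ be extremal.*

(a) *Insertion along a unit segment interior to a band gives an extremal pattern. So does narrowing a unit square whose vertical sides are interior to a band of height 1, provided $\gamma$ repeats no edge.*

(b) *Suppose the band $Q$ is a unit square whose boundary is embedded, apart from the identification of opposite corners. The narrowed pattern has spherical links, and is extremal if $Q$ is unobstructed. If $Q$ is obstructed, a curve crossing one of the new links in two edges separates the top face from the bottom face.*

To insert a *stack of height $n$* along a vertical segment, insert a unit square, and then insert $n-1$ more along a horizontal segment interior to it. Each edge of the segment becomes two edges, and each of these gains $n$ stack cells. Each edge of the loop gains one stack cell for each time the loop passes over it.

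### 3.3. Acyclicity

A root carries a twisted 1-cycle $\kappa$, with coefficients $\pm1$ along each cut.

**Lemma 3.2.** *Let $X$ be extremal with $T$ connected.*

(a) *Take a root at the center of a subdivided cell $\alpha$, with both cuts turning there. If $\partial w=J\kappa$, then $|w|\le 2|J|$ on $\alpha$. Moreover, $X$ is acyclic.*

(b) *Suppose a root consists of two L-meridians with the same vertical part $\sigma$ in $X$, and let $\gamma$ be their loop. Then $\sigma\cup\gamma$ is an embedded theta graph. In every good orientation the faces along $\gamma$ are cyclic, and all their uncut corners lie in $C$.*

*Proof.* (a) Otherwise $w$ has one strict sign on the four subcells. Begin a descending sequence with $w$. Near the center, $C$ then agrees with a cut and turns the wrong way. Taking $J=0$ gives $H_2(X)=0$. Since $H_0(X)=0$ and $\chi(X)=0$, the complex is acyclic.

(b) The edges of $\sigma$ have $k=2$ and $u=0$, so $C$ contains both lifts of $\sigma$. As $C$ meets each diagonal once, it contains no edge or interior vertex of the horizontal parts. Each edge of $\gamma$ therefore has $k=u=1$, and its face is cyclic. Each vertex of $\sigma$, and each interior vertex of a horizontal part, contributes 2 to (2.1). So these vertices are distinct in $X$. ∎

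A *system of sites* is a set of unit segments, each interior to a band, such that:

- the L-meridians of each site do not cross those of another site, and miss its interior;
- the sites join the components of $T$ into a connected graph.

By discarding sites we may take this graph to be a tree. Inserting a stack of height $n$ at each site then gives an extremal pattern $X_n$ with connected $T$. The cells of $X$ are the *old* cells of $X_n$.

The L-meridians of a site $\sigma$ do not enter a unit square $Q$ of another band. Otherwise one of them would cross $Q$ from side to side. Then $\sigma$ would run along a side of $Q$, which would put $Q$ in the band of $\sigma$.

We can therefore apply Lemma 3.2(b) in $X_1$ to the sides of such a band. It shows that, in an extremal pattern with sites, the loop of a finite band of height 1 and width at least 1 repeats no edge. It also shows that a band which is a unit square has its boundary embedded as in Lemma 3.1(b).

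**Lemma 3.3.** *Let $X$ have spherical links, and choose sites or seams whose L-meridians do not cross. Suppose each has an infinite set of heights such that inserting stacks of these heights always gives an extremal pattern with connected $T$. Then $X$ is acyclic.*

*Proof.* For each cell $\alpha$ of $X$, fix a root as in Lemma 3.2(a) that crosses none of these L-meridians. We remove the stacks one at a time and show that acyclicity and the bounds $|w|\le2|J|$ survive.

Let $Y_k$ have a stack of height $k$, and let $Y$ be the pattern without it. A chain on $Y_k$ with boundary $J\kappa$ is constant on the stack, say with weight $t$. Closedness along the seam equates $kt$ with a fixed linear function of $J$ and of the weights on $Y$.

Suppose $0\ne\delta\in H_2(Y)$. The linear function is nonzero on $\delta$, since otherwise $\delta$ would extend to a cycle on $Y_k$. So $H_2(Y)$ is spanned by $\delta$, and $\delta(\alpha)\neq0$ for some cell $\alpha$ of $X$.

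Normalize the solution $(w,J)$ for the root of $\alpha$, and let $k\to\infty$. Then $t\to0$, and a nonzero limit satisfies $\partial w=J\kappa$ on $Y$. The class dual to $\delta$ in $H^1(M(Y),T)=H^1(Y)$ takes the value $\pm2\delta(\alpha)$ on $\kappa$. Hence $J=0$ and $w$ is a nonzero multiple of $\delta$, which contradicts the bound.

So $Y$ is acyclic. The solutions therefore converge, and the bounds pass to the limit. ∎

## 4. Finding a crossing

Throughout this section $X$ is extremal and has a tree of sites.

### 4.1. The lightest cells

Fix a root in $X$ that does not cross the L-meridians of the sites, so that it persists in each $X_n$. Choose a descending sequence on each $X_n$. Let $|y|$ be the absolute value of the coefficient of the cell $y$ in $\sum\varepsilon^iw_i$. Take $\varepsilon$ so small that each uncut face is closed up to $1/n$ times its largest weight. All cells of one stack have the same weight.

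Let $\omega_n$ be the least weight of an old cell. Pass to a subsequence along which $|y|/\omega_n$ converges in $[0,\infty]$ for every old cell and every stack. An old cell is *lightest* if its limit is 1.

**Lemma 4.1.** *Some unit square of $X$ consists of lightest cells.*

*Proof.* Remove from $X_n$ the stacks of weight $o(\omega_n)$, and call the result $Y$. Uncut faces remain closed up to a relative error $o(1)$. So for large $n$ the orientation of $Y$ is good, and the equality case of Proposition 2.3 applies.

Suppose neither lift of a side of a lightest cell $y$ lies in $C$. The face is then uncut and its other arcs all run against $y$, so their weights sum asymptotically to $|y|$. They are not the $n$ cells of a stack, because that stack would have been removed. So one of them is old, and there can be no others. Thus:

($*$) *Such a side has degree 2 in $Y$ and leads to another lightest cell.*

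Give the planes $A,B$ through $y$ common coordinates $(u,v)$, and put $s=u+v$, $t=u-v$. The components of the complement of $C$ containing $y$ in these planes are strips
$$|s-\varphi(t)|<1,\qquad |t-\psi(s)|<1,$$
where $\varphi$ and $\psi$ are 1-Lipschitz. Let $U$ be the component of their intersection that contains $y$. By ($*$), $U$ consists of lightest cells of one band.

Suppose $U$ is bounded, and minimize $F=\max(|s-\varphi(t)|,|t-\psi(s)|)$ on $U$. If the minimum were positive, the two terms would be equal there, since otherwise we could lower the larger one. Moving $s$ towards $\varphi(t)$ and $t$ towards $\psi(s)$ at unit speed increases neither term, so we would obtain a ray of minima. Hence $F$ vanishes at some $(s_0,t_0)$. Then $U$ contains the unit square $|s-s_0|+|t-t_0|<1$, and being a union of cells it contains a unit square of cells.

Suppose $U$ is unbounded. One strip is bounded by periodic descending paths and the other by periodic ascending paths. So both are straight and parallel, say horizontal. If $U$ has height 1 we are done, so suppose its height is smaller.

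No cut lies on the tori of $A$ and $B$, since it would cross $U$. On these tori the squares over $U$ form one or two horizontal annuli, each with exactly one boundary curve on $C$. Give weight 1 to the other squares of these tori. Give the squares of the annuli weight $\frac12$ if two annuli meet along $C$, and weight 0 otherwise. Give each cell the sum of the weights of its two squares, with the sign of its orientation.

Around a face, an incoherent corner between squares of equal weight contributes zero. The remaining contributions come in groups $1-1$ or $\frac12-1+\frac12$, or alternate $1,-1$ if the annuli fill the torus. We have built a nonzero 2-cycle on $Y$, contrary to Lemma 3.3. ∎

### 4.2. Obstructed squares are not lightest

Assume now that every band containing a unit square *is* a unit square. The *block* of such a square $Q$ in $X_n$ is $Q$ together with its stack, if it has one. A chain closed at the interior edges of a block is determined there by one number. The total weight of the block at any boundary edge is then asymptotic to the weight of a cell of $Q$.

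Each boundary edge of $Q$ carries at least two other old cells. So $Q$ is not lightest if, at some uncut boundary edge, the weight of its block is asymptotically the sum of the other weights. In this case we call $Q$ *heavy*.

Fix a unit square $\beta$, and take as root the L-meridians of its left side. By Lemma 3.2(b), $C$ contains the horizontal parts of the L-meridians of its right side, and hence not their vertical parts. So along its right side the block of $\beta$ runs against all other arcs, and $\beta$ is heavy.

**Lemma 4.2.** *The descending sequences for this root can be chosen so that every square $Q\ne\beta$ with an obstructed smoothing is heavy.*

*Proof.* Fix $n$ and suppose that narrowing $Q$ is obstructed. Let $\bar X$ be $X_n$ minus the interior of the block of $Q$. Let $X'$ be obtained from $\bar X$ by identifying the two vertical sides. The obstruction persists in $X'$, and $X'$ is acyclic by Lemma 3.3, using stacks of one parity.

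**Step 1: a reference chain.** Since $X_n$ is acyclic, the chains on $\bar X$ with boundary in $\gamma\cup\gamma'$ are the multiples of a single chain $v$. It is the restriction of the chain bounded by $\gamma$. Write $\partial v=v_h\gamma+v_v\gamma'$. Then $v_h\ne0$, since $X'$ is acyclic. Apply Lemma 3.2(b) to a descending sequence beginning with the chain bounded by $\gamma$. It shows that at each edge of $\gamma$, the nonzero weights of $v$ all run in one direction.

A twisted cohomology class is an affine action on $\mathbb R$ in which meridians act as reflections. It assigns to each arc the signed distance between the fixed points of the meridians at its ends. Since $\chi(\bar X)=-1$, there is a nonzero class on $\bar X$. Its weights are not all zero, because meridians and arcs carry $\pi_1\bar X$. So we may scale the class to have weights $v$. Its value on $\gamma'$ is then $\pm2v_h$.

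**Step 2: a rigid set.** Let $x$ be the obstructed vertex. The corners of $\beta$ at $x$, if there are any, share a cusp at which they are adjacent or are NE and SW corners. So by Lemma 3.1(b), $\beta$ does not meet both the top face and the bottom face of $Q$ at $x$. Let $g$ be one of these faces that $\beta$ does not meet.

For a cell $\alpha$ of $g$ in $X'$, take a root at its corner at $x$, with cuts not crossing the blocks of $Q$ and $\beta$. By Lemma 2.4 this root has no good orientation in $X'$. So the construction of a descending sequence stops at a nonempty zero set $Z$, which supports no nonzero chain closed at the faces inside it. Until Step 3, "inside" refers to $X'$ and this root.

We claim that some edge of $\gamma$ is inside $Z$, and that no edge of the seam is. Apply Lemma 2.2 in $X_n$ to the union of $Z$ and the block of $Q$, and let $z$ be the restriction of the resulting chain to $Z$.

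Suppose no edge of $\gamma$ is inside. If no seam edge is inside either, Lemma 2.2 applied to $Z$ itself contradicts the choice of $Z$. If a seam edge is inside, then $z\ne0$ and $z$ contradicts that choice. So some edge of $\gamma$ is inside.

Subtracting a multiple of $v$ now shows that $z$, like any chain satisfying the same equations, is a multiple of $v|_Z$. The factor vanishes exactly when the weight of the block does. If a seam edge were inside, the two boundary coefficients of $v$ would be proportional to those of the block. Then $v$ would extend to a cycle on $X_n$, which is impossible. This proves the claim.

There are two cases.

*Case (i): for some $\alpha$, no face inside $Z$ meets $\beta$.* Then the equations on $Z$ hold in every descending sequence for the root $\beta$. The chains of that sequence vanish on $Z$ for as long as they vanish on $Q$. The first one that is nonzero on $Q$ is a multiple of $v$ on $Z$. By Step 1, $Q$ is heavy at the edge of $\gamma$ inside $Z$.

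*Case (ii): for every $\alpha$, some face inside $Z$ meets $\beta$.* Being a zero set, $Z$ then contains the whole block of $\beta$. Delete from $X'$ the open cells of $Z$ and the open edges inside $Z$. What remains has $H_1=0$, because $X'$ is acyclic and the relative $H_2$ vanishes.

Let $P_\alpha\subset\bar X$ be the preimage of the component containing $x$. It contains $\gamma'$ and the two cuts of $\alpha$, and it misses the interior of the block of $\beta$. Identifying the vertical sides amounts to attaching a disk along $\gamma'$. So a class in $H^1(P_\alpha)$ is determined by its value on $\gamma'$.

Let $X_\beta$ be $X_n$ minus the interior of the block of $\beta$. Let $\Gamma_Q\subset\pi_1(X_\beta,x)$ be generated by the images of all the groups $\pi_1P_\alpha$. Any affine action of $\Gamma_Q$ with the given linear part assigns weights $\lambda v(\alpha)$ to the cells $\alpha$ of $g$, for a single number $\lambda$. If $\lambda=0$, each $\pi_1P_\alpha$ has a fixed point. It is the same point for all $\alpha$, since consecutive cells of $g$ share a meridian.

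**Step 3: choosing the sequence.** We now construct a descending sequence for the root $\beta$ that respects all the groups $\Gamma_Q$ from Case (ii). Let $Z$ be the current zero set.

Form the union of the two annuli of $T$ minus the cuts, the arcs of $Z$ and the faces inside $Z$. Treat the block of $\beta$ as a single arc, pushed to its right side. Take a component $W$ that contains an arc. It maps to $X_\beta$. Let $\Gamma$ be generated by the image of $\pi_1W$ and by those $\Gamma_Q$ whose cells $\alpha$ all lie in $W$, each attached along its face $g$.

We claim that $H^1(\Gamma)\neq0$. The group $\Gamma$ is finitely generated and nonabelian. It lies in the group of an irreducible 3-manifold with spine $X_\beta$, whose boundary contains the meridians. Take a compact core [Sc] of the corresponding cover. If $H^1(\Gamma)=0$, the core has Euler characteristic zero, so its boundary consists of incompressible tori.

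A meridian $\mu$ lifts to the boundary of the cover, so it is homotopic into one of these tori. By the flat torus theorem [BH], $\mu$ translates a flat in the universal cover of $X_\beta$. This flat projects to a flat in the universal cover of $X$'s pattern $X_n$, which must be the plane of $\mu$. But that plane covers $\beta$, because the boundary of $M(X_n)$ is connected. This proves the claim.

So $\Gamma$ has an affine action with no fixed point. Its weights on $W$ are not all zero, for otherwise $\pi_1W$ and every attached $\Gamma_Q$ would fix a common point. Take these weights as the next chain.

For each $Q$ in Case (ii), the first chain that is nonzero on the cells $\alpha$ of $g$ is proportional to $v$ there. The face $g$ is uncut, so $Q$ is heavy. ∎

Lemmas 4.1 and 4.2 together give the following.

**Proposition 4.3.** *An extremal pattern with sites contains a unit square. If every band containing a unit square is a unit square, then both smoothings of one of these bands are extremal.*

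## 5. Alternating diagrams

### 5.1. Chains of rectangles

A *chain of rectangles* is a decomposition of $X$ into rectangles, each lying in a band and having a side of length 1. We require that the L-meridians bounding each rectangle enter no other. Thus each torus is a cyclic sequence of rectangles separated by L-meridians.

**Lemma 5.1.** *Let $R$ be a rectangle of height 1 in such a decomposition of an extremal pattern. Its loop $\gamma$ is embedded and meets its vertical segments only at their ends. If the width of $R$ is not an integer, then another rectangle of height 1 has the same loop.*

*Proof.* Put $r=1-1/m$. For a subcomplex with $V$ vertices, $E$ edges and $N$ cells, let $\Phi=V-rE+r^2N$. Then $\Phi(X)=\chi(X)+H(X)=2$. An open rectangle with a side of length 1 contributes zero. So $\Phi(G)=2$, where $G$ is the union of the separating L-meridians.

We build $G$ starting from $\gamma$. We have $\Phi(\gamma)\le2$, with equality only if $\gamma$ is embedded. Once one L-meridian of a rectangle is present, the other three are obtained by adding unit paths whose ends are already present. A unit path with $j>0$ new edges has at most $j-1$ new vertices, so it changes $\Phi$ by at most $j/m-1\le0$.

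Since the final value is 2, equality holds at every step. So $\gamma$ is embedded, and each added path is either already present or is an embedded arc with entirely new interior. This proves the first assertion, after subdividing $R$ if necessary.

Suppose the width of $R$ is not an integer and no other rectangle has loop $\gamma$. The ends $p,q$ of the right side of $R$ are antipodal on $\gamma$ and differ from the ends of the left side. Start with the two left L-meridians of $R$, and add all those that can be reached through rectangles other than $R$. We claim that throughout this process:

- the only unit paths from $p$ to $q$ are the two halves of $\gamma$;
- no L-meridian reached has ends $p,q$.

A new pair of ends is antipodal on the loop of another rectangle, and that loop is already present. If the pair were $\{p,q\}$, the loop would be $\gamma$. A new unit path from $p$ to $q$ would contain the arc just added, and hence equal it. This proves the claim by induction.

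So the right L-meridians of $R$ are never reached. The rectangles reached form a set of paired squares of $T$ whose mod 2 boundary is the sum of the two left L-meridians. The boundary of a paired set maps to zero in $X$. But this sum maps to $\gamma\neq0$, a contradiction. ∎

**Proposition 5.2.** *In an extremal pattern with sites, other than the Hopf pattern, the bands form a chain of rectangles. A closed band is first cut open along a unit segment.*

*Proof.* We use induction on area. By Proposition 4.3, some band contains a unit square. If that band is closed, it fills its tori and is all of $X$. Otherwise we smooth a square in one of two ways.

Suppose some band has sides 1 and $a>1$, say height 1 and width $a$. Narrow a unit square in its interior, and replace the sites in this band by one site in what remains of it.

Otherwise, take $Q$ from Proposition 4.3 and discard any site in it. Cutting $T$ at $Q$ leaves four ends. The remaining sites join the pieces into at most two connected groups, each containing an even number of these ends. One of the two smoothings therefore keeps the sites connected. By symmetry we may assume it is the narrowing.

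In both cases we get a smaller extremal pattern $X'$ with sites, and $X$ arises from it by insertion along a vertical seam $\sigma$. If $X'$ is the Hopf pattern, $X$ is a closed band of height 1. Otherwise the bands of $X'$ form a chain of rectangles.

Suppose $\sigma$ is interior to a band. If the band has height 1, insertion widens it. If not, the band has width 1, and insertion separates off the unit square containing $\sigma$ and widens that square. Either way the conclusion holds for $X$.

Suppose instead that $\sigma$ lies on edges of degree at least 3. Consider one of its L-meridians, in a plane $A$, with corner $y$. Let $R$ be the band containing the cell southeast of $y$, so that $y$ lies on the left side of $R$. It suffices to show that $y$ is the top of this side or that $R$ has width 1. For then insertion only adds $Q$ and cuts bands of width 1 horizontally.

If neither holds, $R$ has height 1 and width $a\ne1$, and $\sigma$ passes through its southwest corner $x$. If $a>1$, then $\sigma$ enters the interior of a meridional translate of $R$, which is impossible. So $a<1$. By Lemma 5.1, another band $R'$ of height 1 has the same loop.

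Lift this loop to a line $\ell$ through $x$. The planes of the lifts of $R'$ along $\ell$ cover $\ell$ by overlapping segments. So one of them, $A_2$, contains both horizontal edges of $A$ at $x$.

We have $A_2\ne A$. Otherwise $R$ and $R'$ would lie side by side in $A$. The meridians of their other planes are both determined by $\mu_A$ and the translation along $\ell$. Those planes would then coincide, giving $R=R'$.

The second plane $B\neq A$ through $\sigma$ contains both vertical edges of $A$ at $x$. In the link sphere at $x$, join the two horizontal faces by a circle through the cusps $A$ and $A_2$. Join the two vertical faces by a circle through $A$ and $B$. These circles cross at $A$, so they meet again, and $A_2=B$. Then $A\cap B$ contains a neighborhood of $x$ in $A$. So $x$ is interior to a band, a contradiction. ∎

### 5.2. Proof of Theorem 1.1 for prime knots

If $s(S_+)\le s(S_-)$, then $H\le0$. Otherwise we pass to a good pair, and Proposition 2.5 gives $H\le2$.

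Suppose $H=2$. The pattern is extremal and $T$ is connected, so the empty set is a system of sites. By Proposition 5.2 the pattern has a chain of rectangles. Among all good pairs in $M$ with $H=2$ and such a decomposition, choose one with the fewest rectangles. We claim that all side lengths are integers.

If not, say that $R$ has height 1 and non-integral width. Let $R'$ be another rectangle with the same loop $\gamma$. For each vertical segment of $R$ or $R'$, the mapping cylinder of its two L-meridians is a twice-punctured disk in $M$ bounded by $\gamma$. These disks are embedded by Lemma 5.1. After a small perturbation they meet only in $\gamma$.

Remove a tubular neighborhood $V$ of $\gamma$. The disks of $R$ sweep out a product region. In it, the surface given by the horizontal midlines is a product. The other surface has one saddle for each column of cells, and each saddle shifts its $2m$ intersection points with $\gamma$ by one step. The direction of the shift is fixed by the orientation of $M$, because all boundary intersections have the same sign.

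Delete this product region, and widen $R'$ by the width of $R$. This does not change $M-V$. It also does not change the total shift, so the curves on $\partial V$ still close up to meridians of $V$. We get new surfaces in $M$ with the same Euler characteristics and the same numbers of sheets and of intersection arcs. Every new arc is isotopic to an old one, so the new pair is good. It has $H=2$ and one rectangle fewer, which proves the claim.

The rectangles now subdivide into aligned unit squares, giving a pattern with $m=1$. Its midlines give connected spanning surfaces $F_\pm$ for $K$ with
$$\chi(F_+)+\chi(F_-)+\tfrac12\,i(\partial F_+,\partial F_-)=2 .$$
Howie's theorem [Ho] states that a nontrivial knot with such a pair of spanning surfaces is alternating. ∎

### 5.3. Composite knots

Let $K=K_1\#K_2$, with both summands nontrivial. A two-sided essential surface $S$ with $m$ sheets can be isotoped to meet the decomposing annulus in $m$ spanning arcs. The pieces $S_i$ are incompressible in the exteriors of the $K_i$. They are essential, since a boundary parallel annulus would give a boundary compression of $S$.

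Slopes add, and $\chi(S)=\chi(S_1)+\chi(S_2)-m$. So $H-2$ is additive over the summands. The inequality follows from the prime case. If equality holds, every prime summand is alternating, and hence so is $K$. This completes the proof of Theorem 1.1. ∎

## 6. The colored Jones polynomial

*Proof of Theorem 1.2.* By the hypothesis and Theorem 1.1,
$$2\ge H(S_+,S_-)\ge 2(a-a^*)(n)+2(b-b^*)(n).$$
If the right side equals 2, then $H=2$ and $K$ is alternating. The converse follows from (1.1). ∎

*Proof of Corollary 1.3.* We may assume that $K$ is nontrivial. The coefficients $a,b,a^*,b^*$ of $K$ are those of $K_0$, so they are constant. The Strong Slope Conjecture for $K$ and its mirror image then supplies the surfaces required in Theorem 1.2. Equality holds there by (1.1) for $K_0$, so $K$ is alternating. By (1.1) again, both knots have crossing number $2(a-a^*)$. ∎
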